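\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\parag}[1]{\vspace{2mm}

\noindent{\bf #1} }

\newcommand{\RR}{\ensuremath{\mathbb R}}
\newcommand{\pts}{\mathcal P}
\def\eps{{\varepsilon}}

\begin{document}

\title{Distinct Distances with Local Properties, Row by Row}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Pohoata--Sheffer bound $\Omega(n^{1+1/d})$ for distinct distances with local properties.
The proof is a single double count in the table of distances.
It uses no energy, and it also avoids the degree bound, the recoloring, and the selection of disjoint trees that appear in the later proof through a result of Conlon and Tyomkyn.
The same count applies to arbitrary edge colorings and gives an explicit constant.
\end{abstract}

\section{Introduction}

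This note gives a simpler proof of a theorem of Pohoata and Sheffer \cite[Theorem 1.1]{PS17}, which they later extended to edge colorings as the main result of \cite{PS19}.
The theorem says that if distances seldom repeat inside the small subsets of a point set, then the whole set has a superlinear number of distances.
(The other results of \cite{PS17} are independent of this one, and we do not discuss them.)

\parag{Local properties of point sets.}
Consider the sets of $n$ points in $\RR^2$ in which every $k$ points span at least $\ell$ distinct distances, and write $\phi(n,k,\ell)$ for the smallest number of distances spanned by such a set.
The study of this function goes back to Erd\H os \cite{Erdos86}.

The easiest case is $\ell=\binom{k}{2}-\lfloor k/2\rfloor+2$, with $k\ge 4$.
Any $\lfloor k/2\rfloor$ pairs fit inside a set of $k$ points, so they cannot all have the same distance.
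The number $D$ of distances therefore satisfies
\begin{equation} \label{eq:Easy}
\binom{n}{2} \le \left(\lfloor k/2\rfloor-1\right) D.
\end{equation}
When $\ell$ is smaller by one, the work of Erd\H os and Gy\'arf\'as \cite{EG97} gives $\Omega(n^{4/3})$ distances.
For $\ell=\binom{k}{2}-k+6$, Fox, Pach, and Suk \cite{FPS18} obtained $\Omega(n^{8/7-\eps})$ distances for every $\eps>0$.
Pohoata and Sheffer found the following family of bounds.

\begin{theorem} \label{th:Main}
Fix integers $c,d\ge 2$ and put $k=c(d+1)$. Then
\[ \phi\left(n,k,\binom{k}{2}-cd+d+1\right) = \Omega\left(n^{1+\frac{1}{d}}\right). \]
\end{theorem}

For instance, $c=3$ and $d=2$ give $\phi(n,9,33)=\Omega(n^{3/2})$.
In this case our proof yields the inequality $\binom{n}{3}\le 10\binom{D}{2}$.

\parag{Earlier proofs.}
The argument of \cite{PS17} rules out several configurations, bounds the number of popular distances with a set intersection lemma, and estimates the $d$'th distance energy by a dyadic decomposition and H\"older's inequality.
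The argument of \cite{PS19} has the same outline, with a second moment in place of the $d$'th.

The simplest earlier proof that we know of was pointed out by Balogh, English, Heath, and Krueger \cite[Section 1.1]{BEHK23}, who reduced the theorem to a result of Conlon and Tyomkyn \cite[Theorem 1.5(ii)]{CT21}.
With distances viewed as edge colors, it has four steps: \\
(i) Use the local property to bound the number of edges of one color at a vertex. \\
(ii) Split the color classes to obtain a proper coloring. \\
(iii) If there are few colors, count to find many identically colored copies of a $d$-edge tree. \\
(iv) Use properness to select $c$ vertex-disjoint copies, which violate the local property.

\parag{The present proof.}
We keep the count of step (iii), applied to stars.
That idea is taken from \cite{CT21}, and counting stars goes back to K\H ov\'ari, S\'os, and Tur\'an \cite{KST54}.
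The other three steps serve to make the copies disjoint, and our point is that disjointness is not needed.
We write the distances in a triangular table, and replace those steps with one observation: \emph{if every row has either no marked cells or at least $d$ of them, then the first $cd$ marked cells lie in at most $c$ rows}.\footnote{A related fact, that a union of $d$-edge trees has at least $d/(d+1)$ times as many edges as vertices, is used in \cite[Section 4]{CT21} to analyze an upper bound construction.}
The local property is then invoked once, and no auxiliary result is required.
Section \ref{sec:Distances} contains the complete proof.

\parag{Local properties of colorings.}
As with the earlier proofs, no geometry is involved.
In Section \ref{sec:Colors} we record what the count gives for arbitrary colorings and arbitrary $k$.

\begin{theorem} \label{th:Colors}
Let $n\ge k>d\ge 1$ be integers and put $m=\lfloor dk/(d+1)\rfloor$.
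Suppose that the edges of $K_n$ are colored with $D$ colors, so that every $k$ vertices span at least $\binom{k}{2}-m+d+1$ colors.
Then
\[ \binom{n}{d+1}\le \binom{m-1}{d}\binom{D}{d}, \qquad \text{and so} \qquad D\ge \frac{d}{15k}\cdot n^{1+\frac{1}{d}}. \]
\end{theorem}

Since $m\ge d\lfloor k/(d+1)\rfloor$, this contains the main theorem of \cite{PS19}.
It also allows $k$ and $d$ to grow with $n$.
For $d=1$, the first inequality is exactly \eqref{eq:Easy}.

\section{Distinct distances, row by row} \label{sec:Distances}

This section is devoted to Theorem \ref{th:Main}, which we repeat for convenience.
\vspace{1mm}

\noindent {\bf Theorem \ref{th:Main}.}
\emph{Fix integers $c,d\ge 2$ and put $k=c(d+1)$. Then}
\[ \phi\left(n,k,\binom{k}{2}-cd+d+1\right) = \Omega\left(n^{1+\frac{1}{d}}\right). \]

\begin{proof}
Let $\pts=\{p_1,\ldots,p_n\}$ be a set of $n\ge k$ points, every $k$ of which span more than $\binom{k}{2}-cd+d$ distances.
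Let $D$ be the number of distances spanned by $\pts$, so $D>d$.
Form a triangular table by writing the distance $|p_ip_j|$ in row $i$ and column $j$, for all $i<j$.
A \emph{star} is a set of $d$ cells in one row.
Stars correspond to sequences $i<j_1<\cdots<j_d$, so there are $\binom{n}{d+1}$ of them.

\parag{Marked cells.}
Fix a set $S$ of $d$ distances, and mark the cells of every star whose entries all belong to $S$.
We claim that fewer than $cd$ cells are marked.
If not, read the marked cells row by row and keep the first $cd$.
A row that has a marked cell has at least $d$ of them, so the kept cells lie in at most $c$ rows.
They also lie in at most $cd$ columns.
Hence they represent $cd$ distinct pairs inside some set of $c+cd=k$ points of $\pts$.
Since these pairs have their distances in $S$, the $k$ points span at most $\binom{k}{2}-cd+d$ distances, a contradiction.

\parag{Counting stars.}
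By the claim, at most $\binom{cd-1}{d}$ stars have all their entries in a given $S$.
Every star has all its entries in at least one of the $\binom{D}{d}$ sets $S$, so
\[ \binom{n}{d+1} \le \binom{cd-1}{d}\binom{D}{d}. \]
Thus $n^{d+1}=O(D^d)$, which is the required bound.
\end{proof}

\section{Edge colorings with local properties} \label{sec:Colors}

We now turn to Theorem \ref{th:Colors}, again starting with its statement.
\vspace{1mm}

\noindent {\bf Theorem \ref{th:Colors}.}
\emph{Let $n\ge k>d\ge 1$ be integers and put $m=\lfloor dk/(d+1)\rfloor$.
Suppose that the edges of $K_n$ are colored with $D$ colors, so that every $k$ vertices span at least $\binom{k}{2}-m+d+1$ colors.
Then}
\[ \binom{n}{d+1}\le \binom{m-1}{d}\binom{D}{d}, \qquad \text{\emph{and so}} \qquad D\ge \frac{d}{15k}\cdot n^{1+\frac{1}{d}}. \]

\begin{proof}
Since $m\le k-1\le\binom{k}{2}$, the hypothesis gives $D>d$.
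Fill the table of Section \ref{sec:Distances} with the colors of the edges, fix a set $S$ of $d$ colors, and mark cells as before.
If at least $m$ cells are marked, then the first $m$ lie in at most $\lceil m/d\rceil$ rows and at most $m$ columns.
The number of vertices that they involve is thus at most
\[ m+\lceil m/d\rceil = \lceil m(d+1)/d\rceil \le k. \]
Any $k$ vertices that include these span at most $\binom{k}{2}-m+d$ colors, a contradiction.
So at most $m-1$ cells are marked, and counting stars gives the first inequality.

For the second, we use the estimates $(a/b)^b\le \binom{a}{b}\le (ea/b)^b$, valid for integers $a\ge b\ge 1$.
As $d\le m\le dk/(d+1)$, the first inequality implies
\[ \left(\frac{n}{d+1}\right)^{d+1} \le \left(\frac{ek}{d+1}\right)^{d}\left(\frac{eD}{d}\right)^{d}. \]
Taking $d$'th roots and using $(d+1)^{1/d}\le 2$ and $2e^2<15$, we conclude that
\[ D \ge \frac{d\cdot n^{1+1/d}}{e^2k\,(d+1)^{1/d}} \ge \frac{d}{15k}\cdot n^{1+\frac{1}{d}}. \qedhere \]
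\end{proof}

As observed in \cite{PS19}, for colorings the exponent is close to optimal when $c$ is large.
With the parameters of Theorem \ref{th:Main}, the probabilistic construction of Erd\H os and Gy\'arf\'as \cite{EG97} uses $O\big(n^{1+\frac{1}{d}+\frac{d-1}{d(c-1)}}\big)$ colors.
Raising the exponent in Theorem \ref{th:Main} by an amount independent of $c$ would therefore require the geometry of the plane.

\end{document}
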